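# Exact energy spectrum of a spin-0 charged particle and of the Klein-Gordon oscillator in a 4D curved space-time with a cosmic string

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Klein-Gordon equation in a magnetic field, with and without the oscillator coupling, in the curved cosmic string space-time introduced by Ahmed. The Gaussian factor of the metric, previously replaced by a Taylor polynomial, is kept exactly. We find the precise field strength above which the curvature singularity needs no boundary condition. For every self-adjoint boundary condition at the singularity, the energies are the zeros of an explicit entire function, the partition function of a gas of hard rods. For the Friedrichs condition, every transverse eigenvalue lies within a factor $e$ of an explicit expression, for all values of the parameters. The high levels obey $E^2\sim\pi\alpha^2n^2$, with a logarithmic correction that we compute. Neither of the earlier energy formulas has this growth.

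*Keywords:* Klein-Gordon equation, Klein-Gordon oscillator, cosmic string, exact solutions, self-adjoint extensions, delay differential equations, energy spectrum.

## 1 Introduction

Relativistic wave equations near topological defects show how the global geometry of space enters an energy spectrum. The standard example is the straight cosmic string [1],

$$ds^2=-dt^2+dr^2+\eta^2r^2d\phi^2+dz^2,\qquad 0<\eta\le 1. \tag{1}$$

Figueiredo Medeiros and Bezerra de Mello [2] obtained the levels of a charged particle in a magnetic field in this background. Santos and Barros [3] studied the Klein-Gordon oscillator [4] there in a rotating frame.

Ahmed [5] replaced (1) by the curved string-dust solution

$$ds^2=-dt^2+e^{-\alpha^2r^2/2}\,(dr^2+\eta^2r^2d\phi^2)+dz^2,\qquad \alpha>0. \tag{2}$$

To solve the radial equation, he truncated the exponential at order $r^2$ or $r^6$. The first choice gives Laguerre polynomials. The second gives a biconfluent Heun equation, whose polynomial solutions require an additional constraint on the parameters (see also [6]). Both truncations turn a positive metric coefficient into one that is negative at large $r$. We know of no treatment of the untruncated problem.

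Several related problems have been studied. Trlifaj [7] used a Laplace transformation to reduce the Schrödinger equation with a pure Gaussian potential to a first-order equation with retarded argument. He solved it by iteration and obtained an explicit eigenvalue equation. Laplace methods for Yukawa-type potentials go back to Martin [8]. For a Gaussian added to a harmonic potential, Fassari, Nieto and Rinaldi [9] approximated the two lowest levels, and Amore, Fernández and Garcia [10] examined them numerically. Horowitz and Marolf [11] proposed essential self-adjointness as the test of whether a singularity affects quantum dynamics. Colin de Verdière and Truc [12] showed that a magnetic field alone can produce this property.

In this work we solve the untruncated problem. The reduction to a retarded equation is Trlifaj's idea. We extend it to include the magnetic and oscillator terms and every self-adjoint boundary condition at the singularity (Theorems 1 and 2). We then use the retarded equation to bound all levels uniformly in the parameters (Theorem 3), and we determine the high levels (Theorem 4).

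The paper is arranged as follows. *Section 2* describes the singularity of (2). *Sub-section 2.1* treats the charged particle, *sub-section 2.2* treats the Klein-Gordon oscillator, and *section 3* contains the conclusions.

## 2 Analysis of the curved space-time and its singularity

Put $x=\alpha^2r^2/2$. The scalar curvature of (2) and the proper distance from the string to $r=\infty$ are

$$R=2\alpha^2e^{x},\qquad \int_0^\infty e^{-\alpha^2r^2/4}\,dr=\frac{\sqrt\pi}{\alpha}. \tag{3}$$

Thus $r=\infty$ is a curvature singularity at finite distance. The volume element is proportional to $e^{-x}dx\,d\phi\,dz$, so the radial Hilbert space is $L^2(e^{-x}dx)$. On the string we impose the usual regularity condition, as in [5]. We must determine whether a condition is also needed at the singularity.

We use the following facts of Sturm-Liouville theory [13,14].

* At an end point, either all solutions are square integrable for every value of the spectral parameter (limit circle), or at most one is, up to a factor (limit point). A limit-point end needs no boundary condition.
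* At a limit-circle end, the self-adjoint conditions require the Wronskian with a fixed non-zero real zero-energy solution to vanish. Changing this solution changes the resolvent by rank one, so discrete spectra interlace.
* The principal, that is the smallest, solution selects the Friedrichs extension. If its spectrum is discrete, its eigenvalues $\lambda_0<\lambda_1<\cdots$ obey the min-max principle, and the $n$-th eigenfunction has exactly $n$ zeros.

Properties of Kummer and Bessel functions are taken from [15]. The letter $e$ denotes Euler's number, and the electric charge is $e_0$.

### 2.1 Spin-0 massive charged particle in the presence of external fields

As in [5], take $A_\phi=-\eta B_0r^2/2$ and $\Psi=e^{i(-Et+l\phi+kz)}\psi(r)$. Let $\bar l=l/\eta$ and $\omega_c=e_0B_0/2m>0$; the opposite sign amounts to $l\to-l$. The minimally coupled Klein-Gordon equation becomes

$$\psi''+\frac{\psi'}{r}+\Big[(E^2-k^2-m^2)\,e^{-\alpha^2r^2/2}-\Big(\frac{\bar l}{r}+m\omega_cr\Big)^2\Big]\psi=0. \tag{4}$$

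Define

$$E^2=k^2+m^2+2\alpha^2\lambda,\quad \mu=|\bar l|,\quad \nu=\frac{e_0B_0}{\alpha^2},\quad c=\frac{1+\mu+\bar l}{2},\quad b=\frac{1+\mu-\bar l}{2}. \tag{5}$$

In the variable $x$, Eq. (4) reads

$$T\psi:=-(x\psi')'+\Big[\frac{\mu^2}{4x}+\frac{\nu(c-b)}{2}+\frac{\nu^2x}{4}\Big]\psi=\lambda e^{-x}\psi. \tag{6}$$

So that the derivations also apply to the oscillator, we use only

$$\nu>0,\qquad c\ge\tfrac12,\qquad b>0,\qquad \mu=b+c-1\ge0. \tag{7}$$

In $L^2(dx)$, the operator $T$ is the Laguerre operator with eigenvalues $\nu(n+c)$. Its form domain embeds compactly in $L^2(dx)$, and hence in $L^2(e^{-x}dx)$. The Friedrichs extension of (6) therefore has discrete spectrum. Since $e^{-x}<1$, the min-max principle gives

$$\lambda_n>\nu(n+c). \tag{8}$$

Substituting $\psi=x^{\mu/2}e^{-\nu x/2}f$ into (6), we get

$$xf''+(1+\mu-\nu x)f'+(\lambda e^{-x}-\nu c)f=0. \tag{9}$$

Regularity on the string means that $f$ is analytic at $x=0$. The Wronskian is $[f,g]=x^{\mu+1}e^{-\nu x}(f'g-fg')$.

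**Behaviour at the singularity.** For $\lambda=0$, Eq. (9) is Kummer's equation. With $F(p)=|p|^{c-1}(p+\nu)^{b-1}$, two independent solutions are

$$g_0=\int_0^\infty e^{-px}F\,dp\propto U(c,1+\mu,\nu x),\qquad g_1=\int_{-\nu}^0e^{-px}F\,dp\propto{}_1F_1(c,1+\mu,\nu x). \tag{10}$$

At infinity they behave as $x^{-c}$ and $x^{-b}e^{\nu x}$. The first is principal and normalizable. The second is normalizable exactly when

$$\int_1^\infty x^{c-b-1}e^{(\nu-1)x}\,dx<\infty.$$

This gives two cases.

**Case 1:** $\nu>1$, or $\nu=1$ and $c\ge b$. The singularity is limit point.

**Case 2:** $\nu<1$, or $\nu=1$ and $c<b$. The singularity is limit circle, and the self-adjoint conditions are

$$\lim_{x\to\infty}[f,\,g_0+\tau g_1]=0,\qquad \tau\in\mathbb R\cup\{\infty\}. \tag{11}$$

Here $\tau=0$ is the Friedrichs condition, and $\tau=\infty$ means that $g_1$ alone is used. In Case 1 we always set $\tau=0$. Since $c-b=\bar l$, we have proved the following.

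**Theorem 1.** *No mode needs a boundary condition at the singularity if $e_0B_0>\alpha^2$. Every mode needs one if $e_0B_0<\alpha^2$. At $e_0B_0=\alpha^2$, exactly the modes with $l<0$ need one.*

In an orthonormal frame the magnetic field has strength $B_0e^x$, and the Gaussian curvature of the transverse surface is $\alpha^2e^x$. The threshold is where $e_0$ times the field equals this curvature.

**Exact solution.** Let $\tau$ be finite. Let $F_\tau$ equal $F$ for $p>0$, equal $\tau F$ for $-\nu<p<0$, and vanish elsewhere. We look for a solution

$$f_\lambda(x)=\int_{-\nu}^\infty e^{-px}F_\tau(p)\,G(p)\,dp,\qquad G(p)=1\ \text{ for }p\le0, \tag{12}$$

with $G$ bounded and absolutely continuous. The function $p(p+\nu)F_\tau$ vanishes at $p=-\nu$ and $p=0$, and its derivative is $[(1+\mu)p+\nu c]F_\tau$. After an integration by parts, the left side of (9) therefore becomes

$$\int e^{-px}\big[p(p+\nu)F_\tau(p)G'(p)+\lambda F_\tau(p-1)G(p-1)\big]dp.$$

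Both terms vanish for $p<0$, because $\tau\ne0$ requires $\nu\le1$. Hence (9) holds if

$$G'(p)=-\lambda K_\tau(p-1)\,G(p-1). \tag{13}$$

Here $K_\tau$ is formed, in the same way as $F_\tau$, from

$$K(q)=\frac{|q|^{c-1}\,(q+\nu)^{b-1}}{(q+1)^{c}\,(q+\nu+1)^{b}}. \tag{14}$$

For $q>0$, the conditions (7) give

$$K(q)\le\min\Big\{\frac1{q^2},\frac1{\nu\sqrt q}\Big\}. \tag{15}$$

In Case 2, $K$ is also integrable on $(-\nu,0)$. This is clear for $\nu<1$. For $\nu=1$, the exponent at $q=-1$ is $b-c-1>-1$.

Iteration of (13) gives

$$G(p)=1+\sum_{j\ge1}(-\lambda)^j\int_{\substack{q_i+1<q_{i+1}\\ q_j+1<p}}K_\tau(q_1)\cdots K_\tau(q_j)\,dq_1\cdots dq_j. \tag{16}$$

For each finite $p$ this is a polynomial in $\lambda$.

Each cell $[i,i+1)$, $i\ge-1$, contains at most one of the points $q_1,\dots,q_j$. Put $I_i=\int_i^{i+1}|K_\tau|\,dq$. By (15), $I_0\le2/\nu$ and $I_i\le i^{-2}$ for $i\ge1$. The series (16) is therefore majorized, coefficient by coefficient and uniformly in $p$, by

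$$\prod_{i\ge-1}(1+I_i|\lambda|)\le(1+I_{-1}|\lambda|)\Big(1+\frac{2|\lambda|}{\nu}\Big)\frac{\sinh\pi\sqrt{|\lambda|}}{\pi\sqrt{|\lambda|}}. \tag{17}$$

Thus $G$ is bounded, and its limit at $p=\infty$ is an entire function of order at most $1/2$:

$$D_\tau(\lambda)=1+\sum_{j\ge1}(-\lambda)^jd_j,\qquad d_j=\int_{q_i+1<q_{i+1}}K_\tau(q_1)\cdots K_\tau(q_j)\,dq_1\cdots dq_j. \tag{18}$$

We next check the condition at the singularity. Put $g=g_0+\tau g_1$.

* If $\tau=0$, then $G=1$ on $[0,1]$. So $f_\lambda-g_0$ and its derivative are $O(e^{-x})$. Hence $f_\lambda$ is normalizable at infinity and $[f_\lambda,g_0]\to0$.
* If $\tau\neq0$ and $\nu<1$, then $G=1$ for $p\le1-\nu$. So $f_\lambda-g$ and its derivative are $O(e^{-(1-\nu)x})$, which gives $[f_\lambda,g]=O(x^{\mu+1}e^{-(1-\nu)x})\to0$.
* If $\tau\ne0$ and $\nu=1$, then $G-1=O(p^{b-c})$ as $p\downarrow0$. So $f_\lambda-g$ and its derivative are $O(x^{-b})$, which gives $[f_\lambda,g]=O(x^{c-b})\to0$.

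In each case $f_\lambda$ is, up to a factor, the only admissible solution at infinity.

Near the string, the part of (12) with $p<0$ is analytic. In the remaining part we substitute $p=y/x$ and use $pF(p)\sim p^\mu$. Dominated convergence gives

$$\lim_{x\to0}x^{\mu+1}f_\lambda'(x)=-\Gamma(\mu+1)\,D_\tau(\lambda). \tag{19}$$

The Frobenius exponents of (9) are $0$ and $-\mu$, with a logarithm in the second solution when $\mu=0$. So the limit (19) vanishes exactly for the regular solution. The eigenvalues are therefore precisely the zeros of $D_\tau$, and these are real by self-adjointness.

Let $\lambda_*$ be such a zero. Green's identity and (19) give

$$\Gamma(\mu+1)D_\tau(\lambda)f_{\lambda_*}(0)=-(\lambda-\lambda_*)\int_0^\infty x^\mu e^{-(\nu+1)x}f_\lambda f_{\lambda_*}\,dx.$$

Divide by $\lambda-\lambda_*$ and let $\lambda\to\lambda_*$. This is justified because $|f_\lambda|\le C(g_0+|\tau|g_1)$ locally uniformly in $\lambda$. We obtain

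$$\int_0^\infty x^\mu e^{-(\nu+1)x}f_{\lambda_*}^2\,dx=-\Gamma(\mu+1)\,f_{\lambda_*}(0)\,D_\tau'(\lambda_*). \tag{20}$$

The left side is positive, so every zero is simple. Since the order is less than one and $D_\tau(0)=1$, Hadamard's theorem gives $D_\tau=\prod_n(1-\lambda/\lambda_n)$.

Finally, at most one $q_i$ is negative, so $f_\lambda$ and $D_\tau$ are affine in $\tau$. Their coefficients of $\tau$ solve the problem with $\tau=\infty$, by the same checks at the two ends. We have obtained the following result.

**Theorem 2.** *For every finite $\tau$, the energy eigenvalues are*

$$E_{n,l}=\pm\sqrt{k^2+m^2+2\alpha^2\lambda_n},\qquad D_\tau(\lambda_n)=0,$$

*where $D_\tau$ is given by (14) and (18). The eigenfunctions are $x^{\mu/2}e^{-\nu x/2}f_{\lambda_n}(x)$, given by (12) and (16) and normalized by (20). Moreover $D_\tau=\prod_n(1-\lambda/\lambda_n)$, and in particular*

$$\sum_n\frac1{\lambda_n}=\int K_\tau(q)\,dq,\qquad \sum_n\frac1{\lambda_n^2}=\iint_{|q-q'|<1}K_\tau(q)K_\tau(q')\,dq\,dq'. \tag{21}$$

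*For $\tau=\infty$, the eigenvalues are the zeros of $\partial_\tau D_\tau$.*

The sum rules (21) are the identities for $d_1$ and $d_1^2-2d_2$. No constraint on $\alpha$, $\eta$, $B_0$ or $l$ has appeared.

Eq. (18) is the grand partition function of rods of unit length on a line [16], with local activity $-\lambda K_\tau$. The boundary condition at the singularity only changes the activity on the segment $(-\nu,0)$.

The majorant (17) bounds the error of any partial sum. For $\tau=0$ it gives

$$0<d_j\le\frac{\pi^{2j}}{(2j+1)!}+\frac2\nu\,\frac{\pi^{2j-2}}{(2j-1)!}.$$

**Bounds on all levels.** From now on $\tau=0$. Define

$$S_n=\sup_{q\ge n}\int_q^{q+1}K(u)\,du,\qquad M_n=\frac1e\,\min_{q>0}\;q(q+\nu)\exp\Big(\frac{n+c}{q}+\frac{n+b}{q+\nu}\Big). \tag{22}$$

For the lower bound we combine a count of nodes with the $1/e$ non-oscillation argument for delay equations [17].

Let $\lambda>0$, let $p_1<p_2<\cdots$ be the zeros of $G$, and put $p_0=0$. We have $G=1$ on $[0,1]$, so $p_1>1$. Suppose $G$ has one sign on $(p_j-1,p_j)$. Then (13) shows that it has the opposite sign on $(p_j,p_j+1]$, with $|G|$ increasing there. By induction, every zero is a sign change and $p_{j+1}>p_j+1$.

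Now take $\lambda=\lambda_n$, so that $f_\lambda$ has $n$ zeros. By Laguerre's rule of signs [18], a Laplace integral has at most as many zeros as its density has sign changes. Hence $p_n$ exists, and $p_n\ge n$. After a change of overall sign, $G$ is positive and non-decreasing on $(p_n,p_n+1]$.

Suppose that $e\lambda S_n\le1$. We claim that

$$G(p-1)<e\,G(p)\qquad\text{for all }p\ge p_n+1.$$

This holds at $p=p_n+1$. As long as it holds, $G$ stays positive and $-(\ln G)'(p)<e\lambda K(p-1)$. At a first point $p_*$ of equality we would have

$$1=\ln\frac{G(p_*-1)}{G(p_*)}<e\lambda\int_{\max(p_*-2,\;p_n)}^{p_*-1}K(q)\,dq\le e\lambda S_n\le1,$$

which is impossible. This proves the claim. It follows that

$$G(\infty)\ge G(p_n+1)\exp\Big(-e\lambda\int_0^\infty K\,dq\Big)>0,$$

contradicting $D_0(\lambda_n)=0$. Therefore $\lambda_n>1/(eS_n)$.

For the upper bound we use tangent lines, as in Hall's envelope method [19]. For $q>0$ put

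$$\Lambda=q(q+\nu),\qquad 1+\xi=\frac{n+c}{q}+\frac{n+b}{q+\nu}. \tag{23}$$

The operator $T+\Lambda x$ is again a Laguerre operator, with frequency $2q+\nu$. Its $n$-th eigenvalue is

$$\frac{\nu(c-b)}2+(2q+\nu)\Big(n+\frac{1+\mu}{2}\Big)=\Lambda(1+\xi).$$

On the span of its first $n+1$ eigenfunctions we thus have

$$\langle\psi,T\psi\rangle\le\Lambda\int(1+\xi-x)|\psi|^2dx<\Lambda e^{\xi}\int e^{-x}|\psi|^2dx.$$

The min-max principle gives $\lambda_n<\Lambda e^\xi$ for every $q$, that is, $\lambda_n<M_n$.

To compare the two bounds, note that

$$\frac1{K(u)}=u(u+\nu)\Big(1+\frac1u\Big)^{c}\Big(1+\frac1{u+\nu}\Big)^{b},\qquad \ln\Big(1+\frac1u\Big)\ge\frac1{u+1/2}.$$

Choosing $q=u+\frac12$ in (22), we find

$$eM_nK(u)\le\gamma_n(u)\gamma_n(u+\nu)\le\gamma_n(u)^2,\qquad \gamma_n(u)=\Big(1+\frac1{2u}\Big)e^{n/(u+1/2)}. \tag{24}$$

The function $\gamma_n^2$ is decreasing and convex. For $n\ge1$ put $\delta=1/[n(2n+1)]\le\frac13$. From $\ln(1+v)\le v$ we get

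$$\ln\gamma_n(n)^2\le2+\delta,\qquad \ln\gamma_n(n+1)^2\le2-\frac{4n+3}{(n+1)(2n+3)}\le2-2\delta.$$

The trapezoidal bound for a convex function then gives

$$eM_nS_n\le\int_n^{n+1}\gamma_n^2\,du\le e^2\,\frac{e^{\delta}+e^{-2\delta}}2<e^2.$$

The last step holds because $e^\delta+e^{-2\delta}$ is convex, equals $2$ at $\delta=0$, and is less than $2$ at $\delta=\frac13$. Hence $\lambda_n<e/S_n$ for $n\ge1$.

For $n=0$, increase $\lambda$ from zero. The function $G$ varies continuously, uniformly on $[0,\infty]$. It remains positive and non-increasing until $G(\infty)$ first vanishes, at $\lambda=\lambda_0$. At this value it has no finite zero, since a zero would be a sign change. Eq. (13) then gives

$$0<G(q+2)\le G(q+1)\Big(1-\lambda_0\int_q^{q+1}K\,du\Big),$$

so $\lambda_0\le1/S_0$.

Finally, let $|l|\to\infty$ with $n$ and $\nu$ fixed. For any fixed $A>0$, Eq. (24) gives

$$M_nS_n\le M_n\int_0^AK\,du+\frac{\gamma_n(A)^2}{e}.$$

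Taking $q=\mu$ in (22) shows that $M_n=O(\mu^2)$. On $(0,A)$ we have

$$K(u)\le\frac{1}{\nu\sqrt u}\Big(\frac{A+\nu}{A+\nu+1}\Big)^{\mu+1/2},$$

so the first term tends to zero. Letting $A\to\infty$ gives $\limsup M_nS_n\le1/e$. We have proved the following.

**Theorem 3.** *For $\tau=0$, every $n\ge0$ and all values of the parameters,*

$$\frac1{e\,S_n}<\lambda_n<\frac{e}{S_n},\qquad\qquad \nu(n+c)<\lambda_n<M_n. \tag{25}$$

*As $|l|\to\infty$, both $eS_n\lambda_n$ and $\lambda_n/M_n$ tend to $1$. In particular the constant $1/e$ cannot be improved.*

**Highly excited levels.** Introduce

$$s=\int_0^xy^{-1/2}e^{-y/2}\,dy\in(0,L),\qquad L=\sqrt{2\pi},\qquad w=x^{1/4}e^{-x/4}\psi.$$

Eq. (6) becomes $-w_{ss}+Qw=\lambda w$, with $Q$ independent of $\lambda$.

We treat the two halves of the interval in the same way. Let $\zeta\in(0,L/2]$ be the distance in $s$ from the end considered. Let $w_0>0$ be the zero-energy solution obtained from $g_1$ at the string and from $g_0$ at the singularity. Define $a(\zeta)$ by $\zeta w_0'/w_0=\frac12+a$. Then

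$$\zeta^2Q=a^2-\tfrac14+\zeta a'.$$

At the string, $a-\mu$ and $\zeta a'$ are $O(\zeta^2)$. At the singularity we have the differentiable expansions

$$\zeta=2x^{-1/2}e^{-x/2}\Big(1-\frac1x+O(x^{-2})\Big),\qquad w_0\propto x^{1/4+\mu/2-c}e^{-(2\nu+1)x/4}\big(1+O(x^{-1})\big).$$

They give

$$a=\nu+\frac{c-b-\nu}{x}+O(x^{-2}),\qquad \zeta a'=O(x^{-2}). \tag{26}$$

Put $\sigma=\sqrt\lambda$, $y=\sigma\zeta$, $a_*=a(1/\sigma)$ and $\varepsilon=(\ln\sigma)^{-2}$. For large $\sigma$, at either end,

$$|a-a_*|+|\zeta a'|\le C\varepsilon\,(y^{1/2}+y^{-1/2}). \tag{27}$$

Indeed, for $\zeta\le\sigma^{-1/2}$ we have $|\zeta a'|\le C\varepsilon$, so the left side is at most $C\varepsilon(1+|\ln y|)$. For larger $\zeta$ the left side is bounded, while $\varepsilon y^{1/2}\ge\varepsilon\sigma^{1/4}\to\infty$.

First let $y\le1$. Write the solution admissible at the given end as $w=w_0u$. Then

$$u_{yy}+\frac{1+2a}{y}\,u_y+u=0,\qquad u(0)=1,\qquad u_y=-w_0^{-2}\int_0^yw_0^2u\,dy'.$$

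For large $\sigma$ we have $1+2a>0$ on this range. So $w_0$ increases and $u^2+u_y^2$ decreases. It follows that $|u|\le1$, $|u_y|\le y$ and $u\ge\frac12$.

Let $u_*=\Gamma(1+a_*)(2/y)^{a_*}J_{a_*}(y)$, which solves the same problem with $a=a_*$. By (27), the difference $\Delta=u-u_*$ satisfies

$$\Delta_{yy}+\frac{1+2a_*}{y}\Delta_y+\Delta=-\frac{2(a-a_*)u_y}{y}=O(\varepsilon y^{-1/2}).$$

The derivative of $(\Delta^2+\Delta_y^2)^{1/2}$ is therefore at most $C\varepsilon y^{-1/2}$. Hence, with a suitable normalization, $w$ and $w_y$ agree at $y=1$ with $v=\sqrt y\,J_{a_*}(y)$ and $v_y$, up to $O(\varepsilon)$.

For $1\le y\le\sigma L/2$, Eq. (27) gives

$$w_{yy}+\Big(1-\frac{a_*^2-1/4}{y^2}\Big)w=O(\varepsilon y^{-3/2})\,w.$$

The unperturbed fundamental matrix and its inverse are bounded on $[1,\infty)$, uniformly for $a_*$ in a bounded set. The perturbation has integral $O(\varepsilon)$. Gronwall's inequality gives $(w,w_y)=(v,v_y)+O(\varepsilon)$ on the whole range, and $(v,v_y)$ stays bounded away from zero.

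Define a continuous phase by $(w,w_y)=\varrho(\cos\theta,-\sin\theta)$, with $\varrho>0$ and $|\theta|<\pi/2$ for $y\le1$. At the midpoint, the Bessel asymptotics give

$$\theta=\frac{\sigma L}2-\frac{\pi a_*}{2}-\frac\pi4+O(\varepsilon).$$

The branch is fixed by the position $(j+a_*/2-1/4)\pi+O(1/j)$ of the $j$-th zero of $J_{a_*}$.

The two half-solutions join to an eigenfunction with $n$ zeros exactly when their phases add up to $n\pi$. By (26), this means

$$\frac{\sigma L}{\pi}=n+\frac{1+\mu+\nu}{2}+\frac{c-b-\nu}{2x_*}+O(\varepsilon),$$

where $x_*$ is the value of $x$ at $L-s=1/\sigma$. Since $x_*+\ln x_*=2\ln\sigma+O(1)$, we have $x_*=2\ln n-\ln\ln n+O(1)$. We arrive at the following result.

**Theorem 4.** *For $\tau=0$ and fixed parameters, as $n\to\infty$,*

$$E_{n,l}^2=k^2+m^2+\pi\alpha^2\left[n+\frac{1+\mu+\nu}{2}+\frac{c-b-\nu}{2\,(2\ln n-\ln\ln n)}+O\Big(\frac1{\ln^2n}\Big)\right]^2. \tag{28}$$

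*By interlacing, $E_{n,l}^2\sim\pi\alpha^2n^2$ for every $\tau$.*

**Comparison with earlier results.** The limit $\alpha\to0$ corresponds to $\nu\to\infty$. Put $y=\nu x$ and $T=\nu T_1$. The numbers $\nu/\lambda_n$ are the eigenvalues of $T_1^{-1/2}e^{-y/\nu}T_1^{-1/2}$. Since $y\le CT_1$ as quadratic forms, this operator differs from $T_1^{-1}$ by $O(1/\nu)$ in norm. First-order perturbation theory, with $\langle y\rangle=2n+1+\mu$, gives

$$\lambda_n=\nu(n+c)+(n+c)(2n+1+\mu)+O(1/\nu). \tag{29}$$

In terms of the energy,

$$E_{n,l}^2=k^2+m^2+(2n+1+|\bar l|+\bar l)\big[2m\omega_c+\alpha^2(2n+1+|\bar l|)\big]+O(\alpha^4).$$

At $\alpha=0$ these are the cosmic string levels of [2]. By (8), the curvature strictly raises every one of them.

The $r^2$ truncation of [5] gives, in our notation,

$$\lambda_n^{(2)}=\kappa+2N^2+N\sqrt{4N^2+\nu^2+4\kappa},\qquad N=n+\frac{1+\mu}2,\qquad \kappa=\frac{\nu(c-b)}2. \tag{30}$$

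This is the value of $\Lambda$ in (23) for which $\xi=0$. Hence $\lambda_n<M_n\le\lambda_n^{(2)}$, so (30) overestimates every level. It agrees with (29) to the order shown. For large $n$, however, it gives $E^2\sim8\alpha^2n^2$, which is too large by the factor $8/\pi$.

The $r^6$ truncation of [5] gives

$$E^2=k^2+m^2+\frac{16\alpha^2}{75}\Big[2n+2+\bar l+\sqrt{(2n+2+\bar l)^2-\tfrac{15}{16}\nu^2}\,\Big]^2, \tag{31}$$

subject to a second termination condition. For $l\ge0$ this is not real once $\sqrt{15}\,\nu>4(2n+2+\bar l)$, whereas every exact $E^2$ is real. It also grows as $\frac{256}{75}\alpha^2n^2$ instead of $\pi\alpha^2n^2$. So (31) is not the spectrum of (4) for any choice of $\tau$.

### 2.2 Klein-Gordon oscillator in the presence of external fields

The oscillator coupling of [4,5], with frequency $\Omega>0$, adds the term $-(2m\Omega+m^2\Omega^2r^2)\psi$ to the left side of (4). We now allow $B_0=0$. With $\varpi=\sqrt{\omega_c^2+\Omega^2}$, the radial equation is again (6), where

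$$\nu=\frac{2m\varpi}{\alpha^2},\qquad c+b=1+|\bar l|,\qquad c-b=\frac{\omega_c\bar l+\Omega}{\varpi}. \tag{32}$$

We have $-\mu\le c-b\le\mu+1$. Thus (7) holds, except when $B_0=0$ and $l=0$, where $c=1$ and $b=0$.

In this exceptional sector $g_1=e^{\nu x}$, and the derivations for $\tau=0$ use only $b\ge0$. For $\tau\ne0$, which requires $\nu<1$, replace $F(p)\,dp$ on $(-\nu,0)$ by a unit point mass at $p=-\nu$. This mass is annihilated by both $p(p+\nu)$ and $(1+\mu)p+\nu c=p+\nu$. The derivation of Theorem 2 is then unchanged if (13) is read in integrated form, with $K\,dq$ on $(-\nu,0)$ replaced by the mass $1/(1-\nu)$ at $q=-\nu$.

Applying Cases 1 and 2 to (32), we obtain the following.

**Theorem 5.** *Theorems 2–4 hold for the Klein-Gordon oscillator with the parameters (32). The singularity needs no boundary condition in any mode exactly when*

$$e_0^2B_0^2+4m^2\Omega^2>\alpha^4,\qquad\text{or}\qquad B_0=0\ \text{ and }\ 2m\Omega=\alpha^2.$$

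*If $e_0^2B_0^2+4m^2\Omega^2=\alpha^4$, the modes that need a condition are those with $\omega_c\bar l+\Omega<0$. Below this value, all modes need one.*

For small $\alpha$, Eq. (29) gives

$$E_{n,l}^2=k^2+m^2+\Big(2n+1+|\bar l|+\frac{\omega_c\bar l+\Omega}{\varpi}\Big)\big[2m\varpi+\alpha^2(2n+1+|\bar l|)\big]+O(\alpha^4).$$

For $\alpha\to0$ and $B_0=0$, this is the spectrum of [3] without rotation. The truncated oscillator formulas of [5] are (30) and (31) with the parameters (32), so the comparison above applies to them as well.

As an example, take $B_0=0$, $l=0$ and $\tau=0$. Then $K=1/[(q+1)(q+\nu)]$, and (21) gives

$$\sum_n\frac1{\lambda_n}=\frac{\ln\nu}{\nu-1}.$$

At the critical frequency $2m\Omega=\alpha^2$ we have $K=(q+1)^{-2}$. Elementary integrations in (18) give

$$D_0(\lambda)=1-\lambda+(1-\ln2)\lambda^2-\Big(1+\ln2-\frac32\ln3\Big)\lambda^3+\cdots.$$

For $Z_j=\sum_n\lambda_n^{-j}$, Newton's identities yield

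$$Z_1=1,\qquad Z_2=2\ln2-1,\qquad Z_3=1+6\ln2-\tfrac92\ln3.$$

Since $Z_3^{-1/3}<\lambda_0<Z_2/Z_3$, the ground state satisfies

$$3.32\,\alpha^2<E_{0,0}^2-k^2-m^2<3.60\,\alpha^2.$$

The truncated formula (30) gives $4\alpha^2$.

## 3 Conclusions

In *sub-section 2.1* we solved the Klein-Gordon equation for a charged particle in the space-time (2) without expanding the metric. The singularity at $r=\infty$ requires no boundary condition when $e_0B_0>\alpha^2$. At the threshold, the answer depends on the sign of the angular momentum. For every self-adjoint condition at the singularity, the energies follow from the single entire function (18). For the Friedrichs condition, all levels obey the bounds (25), and the high levels follow the law (28).

In *sub-section 2.2* we obtained the same results for the Klein-Gordon oscillator. The threshold is then set by $e_0^2B_0^2+4m^2\Omega^2$.

These results also fix the status of the formulas in [5]. The $r^2$ truncation gives a strict upper bound on the Friedrichs levels and is correct to first order in $\alpha^2$, but it fails for highly excited states. The $r^6$ formula does not give the spectrum. The law $E^2\sim\pi\alpha^2n^2$ is that of a particle confined to the proper length $\sqrt\pi/\alpha$ found in (3).

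Our quantization condition is a convergent series with explicit error bounds, not a finite algebraic formula. We have assumed throughout that the wave function is regular on the string and that at least one of $B_0$ and $\Omega$ is non-zero.
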